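# The linear isometries of rank-metric codes: a classification and a sharp extension theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Peñas proved that an $\mathbb F_{q^m}$-linear rank-preserving map between Galois closed codes has the form $c\mapsto\beta cA$, with $A$ defined over $\mathbb F_q$. For general codes this is false. We classify the $\mathbb F_{q^m}$-linear rank-preserving maps on all linear codes, for every $q$, $m$, length and dimension. As a consequence, for $k\ge2$ and $m\ge3$, the MacWilliams extension theorem holds for all $[n,k]$ codes if and only if $n<\mu(k-1)$, where $\mu$ is the least divisor of $m$ greater than $2$. Geometrically, we determine all pairs of subspaces that define the same linear set with the same point weights.

## 1. Introduction

Put $F=\mathbb F_{q^m}$. The rank weight $\operatorname{wt}(c)$ of $c\in F^n$ is the dimension of the $\mathbb F_q$-span of its entries. A *code* is an $F$-subspace $C\subseteq F^n$. An *isometry* is an $F$-linear, weight-preserving map $\phi:C\to F^{n'}$. It is *standard* if $\phi(c)=\beta cA$ for some $\beta\in F^*$ and $A\in\mathbb F_q^{n\times n'}$.

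Call two $\mathbb F_q$-subspaces $U,W$ of a finite-dimensional $F$-space $V$ *homometric*, written $U\sim W$, if
$$|U\cap P|=|W\cap P|\quad\text{for every one-dimensional $F$-subspace }P\subseteq V.$$
This says that the linear sets $\mathcal L_U=\{Fu:0\ne u\in U\}$ and $\mathcal L_W$ coincide, with the same point weights.

Let $G$ be a $k\times n$ generator matrix of $C$, and let $\phi(xG)=xG'$ be a linear map. Let $U,W\subseteq F^k$ be the $\mathbb F_q$-spans of the columns of $G,G'$. Then $\phi$ is an isometry exactly when $U\sim W$, and a standard isometry exactly when $W$ is a scalar multiple of $U$ (Lemma 1).

### Previous results

- Berger [3] proved that isometries of $F^n$ are standard. Martínez-Peñas [14, Theorem 5] extended this to Galois closed codes, which is the case $\dim U=k$.
- Barra and Gluesing-Luerssen [2] gave a nonstandard isometry with $k=1$. Gorla and Salizzoni [9] studied obstructions to extension for matrix codes.
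- Csajbók, Marino, Polverino and Zullo [7, Section 4] showed that a $2$-scattered subspace is determined up to a scalar by its linear set. This covers codes with $k\ge3$ and dual distance at least $4$.
- The case $k=2$, $\dim U=m$ was treated by Csajbók, Marino and Polverino for $m\le5$ [5, 6], and by Pepe [15] for general $m$. For $k\ge3$ and $\dim U=(k-1)m$, Pepe gave examples and a partial result, and left the classification open.

### New results

Let $\mathbb F_q\subsetneq L\subseteq F$ be a field, and let $S\subseteq S'$ be $L$-subspaces of $V$. Suppose that $U$ and $W$ both lie between $S$ and $S'$. Put $\bar V=S'/S$, $\bar U=U/S$ and $\bar W=W/S$. We call $U\to W$ a *move over $L$* in each of the following cases.

1. $\dim_L\bar V=1$ and $|\bar U|=|\bar W|$.
2. $\dim_L\bar V=2$, $|\bar U|=|L|$, and $\bar W$ is the orthogonal complement of $\bar U$ for $\operatorname{Tr}_{L/\mathbb F_q}\circ\,\omega$, where $\omega$ is a nonzero alternating $L$-bilinear form.
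3. Under some $L$-isomorphism $\bar V\cong L^2$, we have $\bar U=\{(x,x^\alpha):x\in L\}$ and $\bar W=\{(x,x^{\alpha'}):x\in L\}$, where $\alpha,\alpha'$ generate the same subgroup of $\operatorname{Gal}(L/\mathbb F_q)$.

These moves are modelled on known examples: the one in [2], the adjoint construction (see [5]), the pseudoregulus [8], and Pepe's subfield versions of the last two [15]. Our main result is that they generate everything, in every dimension and rank.

**Theorem A.** *We have $U\sim W$ if and only if there are $\lambda\in F^*$ and a sequence of moves*
$$U=U_0\to U_1\to\dots\to U_r=\lambda W,\qquad r\ge0.$$
*The moves can be chosen over strictly decreasing fields, with all but possibly the last of type 2.*

**Theorem B.** *If $m\le2$, every isometry is standard. Let $m\ge3$ and $k\ge2$, and let $\mu$ be the least divisor of $m$ greater than $2$.*

1. *Every isometry on a $k$-dimensional code with $\dim U<\mu(k-1)$ is standard. This includes every $[n,k]$ code with $n<\mu(k-1)$.*
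2. *For every $n\ge\mu(k-1)$, some $[n,k]$ code has a nonstandard isometry into $F^n$.*

Thus the hypothesis $\dim U=k$ in [14] can be weakened to $\dim U<3(k-1)$ for all $q$ and $m$. For prime $m$ it can be weakened to $\dim U<m(k-1)$.

**Theorem C.** *Let $C$ be an $[n,k]$ code whose dual has no word of rank $1$ or $2$. If $k\ge3$, or if $k=2$ and $n\nmid m$, then every isometry on $C$ is standard.*

For isometries, this lowers the dual distance required in [7] from $4$ to $3$.

Pepe [15, Theorem 1] shows that subspaces of dimension $(k-1)m$ defining the same linear set, with maximum field of linearity $\mathbb F_q$, have the same point weights. So Theorem A also supplies the classification left open there. In other ranks our theorem assumes equality of weights, not just of point sets.

**Method.** We encode homometry by a multilinear Moore determinant. From it we construct a birational map whose behaviour under Frobenius yields a descent to a subfield. Together with duality, this reduces the problem to $k=2$, $\dim U=m$. In that case we follow Pepe's idea of using principal minors of Dickson matrices, but give a separate proof based on a theorem of Loewy, stated in Section 6. The birational viewpoint is inspired by projective reconstruction [10]. Lemma 4 is related to Lovász's generic hyperplane construction [13], and identity (1) is the classical Rayleigh-difference identity (compare [1]).

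## 2. Elementary facts

**Lemma 1.** *The map $xG\mapsto xG'$ is an isometry if and only if $U\sim W$. An isometry is standard if and only if $W=\beta U$ for some $\beta\in F^*$. If $n=n'$, a standard isometry extends to an isometry of $F^n$.*

*Proof.* We have $q^{-\operatorname{wt}(xG)}=|U\cap\ker x|/|U|$. Homometric subspaces meet every $F$-subspace in equally many vectors, so homometry gives an isometry.

Conversely, the average of $q^{-\operatorname{wt}(xG)}$ over all $x$ vanishing on an $F$-subspace $P$ is
$$q^{-m}+(1-q^{-m})\,|U\cap P|/|U|.$$
Taking $P=0$ gives $|U|=|W|$. Taking $\dim P=1$ then gives $U\sim W$.

If $G'=\beta GA$, then $W\subseteq\beta U$, and equality follows by size. If $W=\beta U$, then $G'$ and $\beta G$ are surjections from $\mathbb F_q^{n'}$ and $\mathbb F_q^n$ onto $W$. Hence $G'=\beta GA$, and $A$ can be chosen invertible when $n=n'$. ∎

Give $V^\vee=\operatorname{Hom}_{\mathbb F_q}(V,\mathbb F_q)$ its natural $F$-structure, and write $U^\perp\subseteq V^\vee$ for the annihilator of $U$.

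**Lemma 2.**

1. *If $U\to W$ is a move, then $U\sim W$.*
2. *If $U\sim W$, then $U^\perp\sim W^\perp$. If $U\to W$ is a move, then $U^\perp\to W^\perp$ is a move of the same type over the same field.*
3. *A move defined with an intermediate field as base field is also a move with base field $\mathbb F_q$, of the same type.*

*Proof.* (1) First, $\bar U$ and $\bar W$ are homometric over $L$. This is trivial in type 1. In type 2 it follows by counting dimensions, since every $L$-line is its own orthogonal complement. In type 3 it follows from Hilbert's Theorem 90, applied to $x^\alpha=\gamma x$.

An $L$-line in $V$ either lies in $S$, meets $S'$ trivially, or maps isomorphically to a line of $\bar V$. In each case it meets $U$ and $W$ equally. Finally, the nonzero vectors of an $F$-line are partitioned by $L$-lines.

(2) For an $F$-subspace $P$ we have $|U^\perp\cap P^\perp|=|V|/|U+P|$, which proves the first claim. For the second, use $S^\perp/S'^\perp=\bar V^\vee$. Type 1 is clear. In types 2 and 3, identify $\bar V^\vee$ with $\bar V$ using $\operatorname{Tr}\circ\,\omega$. Taking annihilators interchanges $\bar U$ and $\bar W$ in type 2, and replaces $\alpha,\alpha'$ by their inverses in type 3.

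(3) A subspace over an intermediate field has the same orthogonal complement for the trace to that field as for the trace to $\mathbb F_q$. The other types are immediate. ∎

Write $LU$ for the $L$-span of $U$. We say that $(U,W)$ *descends to $L$* if, for some $\lambda\in F^*$, we have $LU=L(\lambda W)$ and the subspaces $U,\lambda W$ are homometric in this $L$-space. Descent to $\mathbb F_q$ means that $U=\lambda W$.

## 3. The multilinear determinant

From now on $n=\dim_{\mathbb F_q}U$, and the columns of $G$ are an $\mathbb F_q$-basis of $U\subseteq F^k$. Primes denote the corresponding objects for $W$.

Let $K$ be an algebraic closure of $F$, and let $E=K^n$ be the space of columns. "General" means in a suitable nonempty Zariski open set. The symbol $\propto$ means equality up to a nonzero scalar.

Let $\sigma$ be the $q$-Frobenius. It acts on matrices entrywise, and on polynomials and rational functions through their coefficients only. For $i\in\mathbb Z$ put $G_i=\sigma^iG$. This sequence has period $m$. Take independent rows $x_i$ of $k$ variables, and set
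$$c_i=x_iG_i,\qquad \Omega=\{0,\dots,n-1\},\qquad D=D_G=\det(c_0,\dots,c_{n-1}).$$

**Lemma 3.** *We have $D\ne0$. For subspaces of equal dimension, $U\sim W$ if and only if $D\propto D'$.*

*Proof.* Substitute for $x_i$ the entrywise $q^i$-th power of a single row $x$. By uniqueness of base-$q$ expansions, this substitution is injective on multilinear forms. By Moore's formula [11, Lemma 3.51], it turns $D$ into a nonzero multiple of $\prod_u xu$, where $u$ runs over representatives of the $\mathbb F_q$-lines of $U$. The linear factor belonging to a point $P$ has multiplicity $(|U\cap P|-1)/(q-1)$. Apply unique factorization. ∎

Let $C_i\subseteq E^*$ be the row space of $G_i$. For $X\subseteq\mathbb Z$ put
$$C_X=\sum_{i\in X}C_i,\qquad r(X)=\dim C_X,\qquad E_X=\bigcap_{i\in X}\ker G_i.$$
The function $r$ is submodular and translation invariant. Since $D\ne0$, we have $r(X)\ge|X|$ for $X\subseteq\Omega$. Call a nonempty $X\subseteq\Omega$ *critical* if equality holds. The set $\Omega$ is critical. By submodularity, so is any nonempty intersection of critical sets.

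For $b\in\Omega$, let $P_b$ be column $b$ of the adjugate of the matrix with rows $c_i$. It is multilinear in the $x_i$ with $i\ne b$, and is killed by the corresponding $c_i$. Also $G_bP_b=\partial_bD$, where $\partial_b$ is the gradient in $x_b$. Jacobi's identity for the adjugate gives, for $a\ne b$,
$$(G_aP_b)\otimes(G_bP_a)=\partial_aD\otimes\partial_bD-D\,\partial_a\partial_bD. \tag{1}$$

The next lemma holds for any family of $n\ge2$ nonzero $k\times n$ matrices with $D\ne0$.

**Lemma 4.** *Suppose that $\Omega\setminus\{b\}$ contains no critical set. Then $G_aP_b\neq0$ for all $a\in\Omega$, and $x\mapsto(x,[P_b(x)])$ is birational onto the irreducible variety*
$$\mathcal I_b=\{((x_i)_{i\ne b},[e]):\ G_ie\ne0\text{ and }x_iG_ie=0\text{ for all }i\in\Omega\setminus\{b\}\}.$$
*In particular, $P_b$ is dominant onto $E$. If $\Omega$ is the only critical set, then $D$ is irreducible.*

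*Proof.* Let $X$ be the set of $i\ne b$ for which $G_iP_b$ vanishes identically, and let $Y=\Omega\setminus(X\cup\{b\})$. Consider the pairs $((x_i)_{i\in Y},[e])$ with $[e]\in\mathbb P(E_X)$ such that $G_ie\ne0$ and $x_iG_ie=0$ for $i\in Y$. They form a variety of dimension $n-r(X)-1+(k-1)|Y|$.

Taking $e=P_b(x)$ shows that this variety dominates $K^{k|Y|}$. Hence $r(X)\le n-1-|Y|=|X|$, so $X$ is empty.

The variety $\mathcal I_b$ is a vector bundle over an open subset of $\mathbb P(E)$, and has dimension $k(n-1)$. The graph of $[P_b]$ has the same dimension, so it is dense in $\mathcal I_b$. Dominance onto $E$ follows by homogeneity.

Any factorization of a multilinear form partitions its groups of variables. If $x_a$ and $x_b$ occur in different factors of $D$, the right side of (1) vanishes. This proves the last claim. ∎

For $e\in E$ write $N_i=\{c\in C_i:ce=0\}$. Under the hypothesis of Lemma 4, choosing $e$ general and then $c_i\in N_i$ general makes the tuple $(x_i)_{i\ne b}$ general. In particular, these $n-1$ forms $c_i$ are a basis of the annihilator of $e$.

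For an intermediate field $L=\mathbb F_{q^d}$, we can write
$$G=BH,\qquad H\in L^{s\times n},\quad \operatorname{rank}H=s, \tag{2}$$
where the columns of $B$ are an $L$-basis of $LU$. Put $B_i=\sigma^iB$ and $H_i=\sigma^iH$. By Lemma 3 with base field $L$, the rows of the matrices $B_{jd}$ together span $K^s$. Therefore $r(d\mathbb Z)=s=\dim_LLU$.

**In the rest of Sections 3–6, $U\sim W$ span $F^k$ and $k\ge2$.**

Let $I$ be the smallest critical set containing $0$. Put
$$\nu=\max I,\qquad d=\gcd(I\cup\{m\}).$$
Since $k\ge2$, we have $\nu>0$. By translation, every critical set $X$ contains $I+\min X$. In particular, $I$ has no proper critical subset.

The determinant of $(c_i)_{i\in I}$ on $E/E_I$ divides $D$, and is irreducible by Lemma 4. So $I$ indexes the variables of the irreducible factor of $D$ involving $x_0$. Consequently $U$ and $W$ have the same $I$, $\nu$ and $d$.

Call the pair *regular* if $\nu=n-1$. In that case every critical set contains $0$.

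**Lemma 5.** *Let $L=\mathbb F_{q^d}$ and $s=\dim_LLU$. Then $\nu=(s-1)d$ and $1\le n-\nu\le d$. In particular, the pair is regular if $d=1$.*

*Proof.* Choose $e$ general, and $c_i\in N_i$ general for $0\le i\le\nu+m$. Apply Lemma 4 to $(G_i)_{i\in I+j}$ on $E/E_{I+j}$, for $0\le j\le m$. It shows that the forms $c_i$ with $i\in I+j$, $i\ne\nu+j$, have common kernel $Ke+E_{I+j}$.

Let $v$ be killed by $c_0,c_d,\dots,c_{\nu-d}$. Induction on $j=0,d,\dots,m-d$ gives $v\in Ke+E_{I+j}$, and hence $c_{\nu+j}v=0$. Thus $G_iv=\xi_iG_ie$ for all $i\in d\mathbb Z$, where the scalars $\xi_i$ have period $m$ and are constant on each $I+j$ with $d\mid j$. Since $I$ generates $d\mathbb Z/m\mathbb Z$, they are all equal. So $v\in Ke+E_{d\mathbb Z}$.

Comparing dimensions gives $n-\nu/d\le1+n-s$. On the other hand,
$$s=r(d\mathbb Z)\ge|d\mathbb Z\cap\Omega|=\lceil n/d\rceil\ge\nu/d+1.$$
Hence equality holds throughout. ∎

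## 4. Regular pairs

In this section the pair is regular. Write $D'=\kappa D$ with $\kappa\in F^*$.

**Proposition 6.** *There are a dominant rational map $\psi:E\dashrightarrow E$, homogeneous of degree $1$, and nonzero rational functions $t_i$ of degree $0$, all defined over $F$, such that $t_0=1$ and*
$$G_i'\psi(e)=t_i(e)\,G_ie,\qquad P_0'=\kappa\,\psi(P_0),\qquad \sigma^j\psi=\psi/t_j. \tag{3}$$
*There is a common divisor $\delta$ of $m$ and $n$ such that $t_a/t_b$ is constant exactly when $\delta\mid a-b$. The pair descends to $\mathbb F_{q^\delta}$.*

*Proof.* **Construction.** Define $Q_j$ by $cQ_j=\det(c,c_{j+1},\dots,c_{j+n-1})$ for all rows $c$, so that $Q_0=P_0$. Applying $\sigma^j$ to $D'=\kappa D$ gives
$$\det(c_j',\dots,c'_{j+n-1})=\sigma^j(\kappa)\det(c_j,\dots,c_{j+n-1}). \tag{4}$$

Choose $e$ general. Then choose $x_1,\dots,x_{n+m-1}$ general subject to $x_iG_ie=0$. By Lemma 4 and translation, any $n-1$ consecutive $x_i$ form a general tuple. Hence $G_j'Q_j'\ne0$ for $0\le j\le m$.

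For $1\le j\le m$, the right side of (4) vanishes because all its rows kill $e$. So $c'_j$ kills $Q'_j$, which gives $Q_j'\propto Q_{j-1}'$. Therefore $e'=Q_0'$ is killed by all of $c'_1,\dots,c'_{n+m-1}$, and $G_i'e'\ne0$ for every $i$.

For $n\le i<n+m$, the vector $e'$ does not depend on $x_i$, and $x_i$ is a general row killing $G_ie$. Hence $G_i'e'\in KG_ie$. By periodicity, this holds for every $i$. Conversely, any $v$ satisfying
$$G_i'v\in KG_ie\quad\text{for all }i \tag{5}$$
is killed by $c_1',\dots,c_{n-1}'$, and so lies in $Ke'$.

Conditions (5) are linear equations in $v$ with coefficients in $F[e]$. Their solution space over $F(e)$ is therefore one-dimensional. Let $\psi$ be the solution with $G_0'\psi=G_0e$. This defines the $t_i$ and proves the first identity in (3).

The vectors $P_0'$ and $\psi(P_0)$ are proportional, and applying $G_0'$ gives the second identity. Since $P'_0$ is dominant, so is $\psi$.

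The map $\sigma^j\psi$ also solves (5), and $G_j'\sigma^j\psi=G_je$. This proves the third identity, together with
$$t_{i+j}=t_j\,\sigma^j(t_i). \tag{6}$$

**The period.** Differentiating (4) for $j=1$ in $x_n$ gives $G_n'P_0'=\sigma(\kappa)G_nP_0$. So $t_n=\sigma(\kappa)/\kappa$ is constant. Also $t_m=1$. By (6), the indices $i$ with $t_i$ constant form a subgroup $\delta\mathbb Z$ containing $m$ and $n$. Moreover $t_a/t_b=\sigma^b(t_{a-b})$.

**Descent.** Put $L=\mathbb F_{q^\delta}$. By (6), $\mathrm N_{F/L}(t_\delta)=t_m=1$. Replacing $G'$ by $\lambda G'$ multiplies $t_\delta$ by $\sigma^\delta(\lambda)/\lambda$. By Hilbert's Theorem 90, we may therefore assume that $t_{j\delta}=1$ for all $j$.

Write $G=BH$ and $G'=B'H'$ as in (2). Stack the matrices $B_{j\delta}$, $0\le j<m/\delta$, into a matrix $\mathcal B$, and define $\mathcal B'$ likewise. Both have trivial kernel, and $\mathcal B'H'\psi(e)=\mathcal BHe$. By dominance they have the same image. So $\mathcal B'=\mathcal B\Gamma$ for a unique invertible matrix $\Gamma$, and uniqueness gives $\sigma^\delta\Gamma=\Gamma$. Thus $LU=LW$.

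We may now take $B'=B$, so that $H'\psi=He$. Applying $\sigma^i$ gives
$$H_i'\psi=t_iH_ie.$$

Let $J$ be the Jacobian matrix of $\psi$. Let $e$ be a point where $\psi$ and the $t_i$ are defined. Let $y_0,\dots,y_{n-1}$ be rows with $y_iH_ie=0$ for $1\le i<n$. Differentiating the last identity, and using $t_0=1$, gives $y_iH_i'J=t_i\,y_iH_i$ at $e$ for every $i\in\Omega$. Hence
$$D_{H'}(y)\det J(e)=D_H(y)\prod_{i\in\Omega}t_i(e). \tag{7}$$

First take $y_i=x_iB_i$ with $x$ general, and $e=P_0(x)$. Since $P_0$ is dominant, (7) yields the identity $\kappa\det J=\prod_{i\in\Omega} t_i$.

Next take $y$ general, and let $e$ be the cofactor vector of $y_1H_1,\dots,y_{n-1}H_{n-1}$. This cofactor map is dominant, because it specializes to $P_0$. So (7) gives $D_{H'}=\kappa D_H$. By Lemma 3 for the extension $L/\mathbb F_q$, the pair descends to $L$. ∎

**Proposition 7.** *If $\delta=m\ge2$, then $n=(k-1)m$.*

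*Proof.* Since $m\mid n$, we may identify $\Omega$ with $\mathbb Z/n\mathbb Z$, and $r$ is invariant under cyclic shifts. Every critical set contains $0$, so $\Omega$ is the only critical set. Thus Lemma 4 applies for every $b$.

Both $P_b'$ and $\psi(P_b)$ are killed by the $c_i'$ with $i\ne b$, and $G_b'P_b'=\kappa G_bP_b$. Therefore
$$G_a'P_b'=\kappa\rho_{ab}\,G_aP_b,\qquad\text{where }\rho_{ab}=(t_a/t_b)\circ P_b. \tag{8}$$
By (1), $\rho_{ab}\rho_{ba}=1$. So $\rho_{ab}$ depends on neither $x_a$ nor $x_b$. It is nonconstant exactly when $a\not\equiv b\pmod m$.

Choose $e$ general, and $c_i\in N_i$ general for all $i\in\Omega$. Any $n-1$ of the $c_i$ form a basis of the annihilator of $e$. Call a nonempty proper subset $X\subset\Omega$ *closed* if
$$N_i\subseteq\langle c_j:j\in X\rangle\quad\text{for all }i\in X.$$
If two closed sets meet and their union is not $\Omega$, then their intersection is closed, by linear independence.

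Fix $b$. Let $\Theta$ be a nonzero subspace of the annihilator of $e$ that depends only on $e$. Its *support* is the smallest $T\subseteq\Omega\setminus\{b\}$ with $\Theta\subseteq\langle c_j:j\in T\rangle$.

*Supports are closed.* Indeed, for $l\in T$ choose $\theta\in\Theta$ with nonzero $c_l$-coefficient. Replacing $c_l$ by another general $\tilde c_l\in N_l$ does not change the support. Hence $\tilde c_l$ lies in the span of $\theta$ and the $c_j$ with $j\in T\setminus\{l\}$. This proves that $N_l\subseteq\langle c_j:j\in T\rangle$.

An index $l\ne b$ lies outside the support exactly when $\Theta$ vanishes on the plane
$$\Pi_l=\bigcap_{j\ne b,l}\ker c_j.$$
The space $C_l$ restricts onto $\Pi_l^*$: it contains $c_l$, which kills $e$ but not $\Pi_l$, and it contains a form that does not kill $e$. So the linear map $x_l\mapsto P_b$, with the other rows fixed, is onto $\Pi_l$.

Now let $a\not\equiv b\pmod m$. By (8), $\rho_{ab}$ is a ratio of two multilinear forms in the $x_i$, $i\ne b$. In lowest terms $\rho_{ab}=h'/h$, where $h,h'$ are multilinear in the rows indexed by a nonempty set $X\subseteq\Omega\setminus\{a,b\}$. We obtain two closed sets.

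- **$X$ is closed.** As a function of $x_l$, the function $\rho_{ab}$ is a nonconstant ratio of linear forms if $l\in X$, and is constant otherwise. Such a nonconstant ratio has nonzero differential in every characteristic. So $X$ is the support of the line spanned by the differential of $t_a/t_b$ at $e$. This differential kills $e$, because $t_a/t_b$ has degree $0$.
- **There is a closed set $T$ containing $a$ and disjoint from $X\cup\{b\}$.** Take the support of $N_a$, which contains $a$ because $c_a\in N_a$. By (8), $h$ divides every entry of $G_aP_b$. The quotient does not involve $x_l$ for $l\in X$. For such $l$ we get $G_a\Pi_l=KG_ae$, so $N_a$ vanishes on $\Pi_l$.

Let $Y$ be a closed set of least size. The existence of $X$ shows that $|Y|\le n-2$.

Suppose that $Y$ contains indices $a\not\equiv b\pmod m$, and take $X,T$ for this pair. Then $T\cap Y$ is a nonempty proper subset of $Y$, so minimality forces $T\cup Y=\Omega$. But then $X\subseteq Y\setminus\{a,b\}$, contradicting minimality.

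So $Y$ lies in one residue class modulo $m$. The spaces $N_i$ are equal on that class and have dimension $k-1$, so $|Y|=k-1$. If the class contained an index $l\notin Y$, then $c_l\in\langle c_j:j\in Y\rangle$. This would be a dependence among at most $n-1$ of the $c_i$. Hence $Y$ is the whole class, and $k-1=n/m$. ∎

## 5. The remaining pairs

**Proposition 8.** *Suppose that $d\ge2$, and put $L=\mathbb F_{q^d}$. Then either $U$ and $W$ are both $L$-subspaces, or the pair descends to $L$.*

*Proof.* By Lemma 5, $LU$ and $LW$ have the same $L$-dimension $s\ge2$, and $n=(s-1)d+\varepsilon$ with $1\le\varepsilon\le d$. If $\varepsilon=d$, then $U=LU$ and $W=LW$. So assume that $\varepsilon<d$, and write $G=BH$ and $G'=B'H'$ as in (2).

The class $X_j=(j+d\mathbb Z)\cap\Omega$ has $s$ elements for $0\le j<\varepsilon$, and $s-1$ elements for $\varepsilon\le j<d$. The matrix $H_i$ depends only on the class of $i$, so $D_H(y)$ is alternating in the rows of each class. Therefore
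$$D_H(y)=\prod_{j<\varepsilon}\det(y_i:i\in X_j)\cdot\Phi(p_\varepsilon,\dots,p_{d-1}). \tag{9}$$
Here $p_j\in K^s$ is the cofactor vector of the rows $y_i$, $i\in X_j$, and $\Phi$ is a nonzero multilinear form defined over $L$. The same formula holds for $H'$, with a form $\Phi'$.

Substitute $y_i=x_iB_i$ in (9), and $y_i=x_iB_i'$ in its primed version. The results are $D$ and $D'$. Comparing the factors with $j=0$ and using Lemma 3 with base field $L$ gives $LU\sim LW$. With that base field, the smallest critical set containing $0$ is $I/d$, whose maximum is $s-1$. So $(LU,LW)$ is regular.

Apply Proposition 6 to this pair, with Frobenius $\sigma^d$. Let $\psi$ be the resulting map and let $\tau$ be its function $t_1$, so that $\sigma^d\psi=\psi/\tau$. Put $\psi_j=\sigma^{j-d}\psi$ and $\tau_j=\sigma^{j-d}\tau$.

After the substitutions, the $p_j$ are dominant maps in disjoint sets of variables, and $p_j'\propto\psi_j(p_j)$ by (3). Comparing the last factors of $D$ and $D'$ therefore gives
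$$\Phi'(\psi_\varepsilon(p_\varepsilon),\dots,\psi_{d-1}(p_{d-1}))\propto\Phi(p_\varepsilon,\dots,p_{d-1}),$$
as an identity in independent vector variables $p_j$.

Apply $\sigma^d$ to this identity. It fixes $\Phi$ and $\Phi'$, and replaces $\psi_j$ by $\psi_j/\tau_j$. Hence $\prod_{j=\varepsilon}^{d-1}\tau_j(p_j)$ is constant. The product is nonempty and its variables are independent, so $\tau$ is constant. By Proposition 6, $LU=\lambda LW$ for some $\lambda\in F^*$.

Replace $W$ by $\lambda W$ and take $B'=B$. Now $p_j'=p_j$, so dominance gives $\Phi'\propto\Phi$. Then (9) gives $D_{H'}\propto D_H$, and the pair descends to $L$. ∎

For $m\ge2$, call the pair *primitive* if it descends to no proper subfield of $F$, and $U,W$ are not both linear over any field $L$ with $\mathbb F_q\subsetneq L\subseteq F$.

**Corollary 9.** *A primitive pair has $n\ge(k-1)m$. If equality holds, it is regular with $\delta=m$.*

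*Proof.* If $d=1$, the pair is regular. Proposition 6 forces $\delta=m$, and Proposition 7 gives equality. If $d\ge2$, Proposition 8 forces $d=m$. Then $s=k$, and Lemma 5 gives $n>(k-1)m$. ∎

## 6. The case $k=2$, $n=m$

A *cut* of an $N\times N$ matrix $R$ is an index set $X$ with $2\le|X|\le N-2$ such that $R[X,X^c]$ and $R[X^c,X]$ both have rank $1$. We use the following special case of Loewy's theorem [12]; see also [4].

> Let $R,R'$ be $N\times N$ matrices over a field, $N\ge4$, with equal corresponding principal minors. If all off-diagonal entries of $R$ are nonzero and $R$ has no cut, then $R'$ is diagonally similar to $R$ or to $R^T$.

Let $U^\dagger$ be the orthogonal complement of $U\subseteq F^2$ for $\operatorname{Tr}_{F/\mathbb F_q}\circ\det$. Using other coordinates on $F^2$ changes it only by a scalar.

**Proposition 10.** *Let $k=2$ and $n=m$. If $(U,W)$ and $(U^\dagger,W)$ are both primitive, then $U\to\lambda W$ is a move of type 3 over $F$, for some $\lambda\in F^*$.*

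*Proof.* By Corollary 9, both pairs are regular with $\delta=m$, so the proof of Proposition 7 applies to them. Indices are taken in $\mathbb Z/m\mathbb Z$.

**Step 1: matrices.** Since $|\mathcal L_U|<q^m+1$, we may choose coordinates in which $U$ and $W$ are graphs of $\mathbb F_q$-linear maps $f,f':F\to F$. For $f(x)=\sum f_jx^{q^j}$, let $M=(\sigma^i f_{j-i})_{i,j}$ be its Dickson matrix. The space $U^\dagger$ is the graph of the trace adjoint of $f$, whose Dickson matrix is $M^T$.

The first rows of $G_0,\dots,G_{m-1}$ form a basis of $E^*$. In this basis, $G_i$ consists of the $i$-th unit row and the $i$-th row of $M$. Dehomogenize by setting $x_i=(z_i,1)$, and put $Z=\operatorname{diag}(z_i)$. Lemma 3 gives
$$\det(M+Z)=\det(M'+Z).$$
Differentiating shows that $M+Z$ and $M'+Z$ have equal principal minors. By Jacobi's identity, so do
$$R=(M+Z)^{-1}\quad\text{and}\quad R'=(M'+Z)^{-1}.$$

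For $a\ne b$ we have $G_aP_b=D\,R_{ab}\,(1,-z_a)^T$. Hence $R_{ab}\ne0$ by Lemma 4, and likewise $R'_{ab}\ne0$. The functions in (8) for our two pairs are
$$\rho_{ab}=R'_{ab}/R_{ab},\qquad \rho^\dagger_{ab}=R'_{ab}/R_{ba}.$$
Both are nonconstant and independent of $z_a,z_b$. Both are inverted when $a$ and $b$ are interchanged.

**Step 2: a colouring.** For distinct $a,b,c$ put $\pi_{abc}=R_{ab}R_{bc}R_{ca}$. The principal minors of order at most $3$ determine the sum and product of $\pi_{abc}$ and $\pi_{acb}$. Hence $\{\pi_{abc},\pi_{acb}\}=\{\pi'_{abc},\pi'_{acb}\}$.

Leave the triple $\{a,b,c\}$ uncoloured if $\pi_{abc}=\pi_{acb}$. Otherwise colour it *red* if $\pi'_{abc}=\pi_{acb}$, and *blue* if $\pi'_{abc}=\pi_{abc}$. Thus
$$\text{red}\iff\rho_{ab}\rho_{bc}\rho_{ca}\ne1,\qquad \text{blue}\iff\rho^\dagger_{ab}\rho^\dagger_{bc}\rho^\dagger_{ca}\ne1.$$
The colouring has two properties.

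- **(i)** If $\rho_{ab}$ depends on $z_c$, then $\{a,b,c\}$ is red, since $\rho_{bc}\rho_{ca}$ does not depend on $z_c$. The same holds for $\rho^\dagger$ and blue. So every pair lies in triples of both colours, and in particular $m\ge4$.
- **(ii)** A four-element set cannot contain exactly one triple of a given colour. Indeed, the four triple products of $\rho$, suitably oriented, multiply to $1$, and the same holds for $\rho^\dagger$.

**Step 3: $R$ and $R'$ each have a cut of size two.** If $R'$ were diagonally similar to $R$ or $R^T$, one colour would be absent. So Loewy's theorem gives a cut of $R$. Let $X$ be a cut of least size, and suppose that $|X|\ge3$.

For $l\notin X$, the principal submatrix of $R$ on $X\cup\{l\}$ has no cut. To see this, consider the side of such a cut that avoids $l$. All columns of $R[X,X^c]$ are multiples of column $l$, and all rows of $R[X^c,X]$ are multiples of row $l$. So that side would be a smaller cut of $R$. By Loewy's theorem, at most one colour occurs in $X\cup\{l\}$.

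Applying (i) to a pair in $X$, we find $l_1,l_2\notin X$ such that red occurs in $X\cup\{l_1\}$ and blue occurs in $X\cup\{l_2\}$. All triples inside $X$ are therefore uncoloured.

For distinct $a,b\in X$, the ratio $\pi_{abl}/\pi_{alb}$ is independent of $l\notin X$, because $X$ is a cut. By (i), it is not $1$. Hence $\{a,b,l_1\}$ is red and $\{a,b,l_2\}$ is blue. By (ii), the triples $\{a,l_1,l_2\}$ and $\{b,l_1,l_2\}$ have opposite colours. This cannot hold for all pairs among three elements of $X$.

So $|X|=2$. The colouring is symmetric in $R$ and $R'$, so $R'$ also has a cut of size two.

**Step 4: analysis of such a cut.** The block inversion formula gives, for every $X$,
$$\operatorname{rank}R[X,X^c]=\operatorname{rank}M[X,X^c]=r(X)-|X|.$$
So cuts are invariant under translation, and we may take $X=\{0,g\}$. Then $r(X)=3$ and $r(X^c)=m-1$. In particular $C_0\cap C_g\ne0$. This intersection is defined over $F$. Thus the $F$-row space of $G$ contains a nonzero vector $v$ together with $\sigma^gv$.

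*Suppose that $v$ and $\sigma^gv$ are independent.* Let $\Lambda$ be the subgroup generated by $g$. The space $C_\Lambda$ is spanned by the vectors $\sigma^iv$, $i\in\Lambda$, so $\Lambda$ is critical. Hence $\Lambda=\mathbb Z/m\mathbb Z$, and the entries of $v$ form a basis of $F$. Taking $v,\sigma^gv$ as the rows of $G$ gives coordinates in which
$$U=\{(x,x^{q^g}):x\in F\},\qquad\gcd(g,m)=1.$$

In these coordinates $W$ is again a graph, and $M,M'$ again have equal principal minors. Now $M$ is the permutation matrix of an $m$-cycle. So $\det M'\ne0$, while every nonempty proper principal minor of $M'$ vanishes.

A shortest directed cycle in the graph of nonzero entries of $M'$ gives a nonzero principal minor. It must therefore have length $m$. There are no further arcs, since any further arc would create a shorter cycle. Hence $f'(x)=\gamma x^{q^{g'}}$ with $\gcd(g',m)=1$. Comparing determinants gives $\mathrm N_{F/\mathbb F_q}(\gamma)=1$, so $\gamma=\lambda^{q^{g'}-1}$ for some $\lambda$. Then $\lambda W=\{(x,x^{q^{g'}}):x\in F\}$, and the proposition holds.

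*Suppose instead that $\sigma^gv\propto v$.* We claim that $2g=0$. If not, then $2g\in X^c$, so $v\in C_{X^c}$.

By the cofactor formula, $DR_{0g}$ is a constant times the determinant formed from a basis of $C_0$ and the rows $c_l$, $l\in X^c$. The same holds for $DR_{g0}$, with $C_g$ in place of $C_0$. Choose both bases to contain $v$. Both determinants are then constant multiples of the determinant of $v$ and these $c_l$ in the $(m-1)$-dimensional space $C_{X^c}$.

So $\rho^\dagger_{0g}/\rho_{0g}=R_{0g}/R_{g0}$ is constant. By (i), some triple is both red and blue. This contradiction proves the claim.

**Step 5: conclusion.** Step 4 also applies to $R'$, using $\rho_{0g}\rho^\dagger_{0g}=R'_{0g}/R'_{g0}$ in the last argument. So either the proposition holds, or $m$ is even and $\{0,g\}$, with $g=m/2$, is a cut of both matrices. In the latter case
$$\rho_{0g}\rho_{gl}\rho_{l0}=\rho_{0g}\,\frac{R'_{gl}/R'_{0l}}{R_{gl}/R_{0l}}$$
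is independent of $l\notin\{0,g\}$. Then either all triples through $0,g$ are red, or none is. Both possibilities contradict (i). ∎

## 7. Proofs of the theorems

**Proof of Theorem A.** Sufficiency follows from Lemma 2. For necessity we use induction on $m$, for all base fields at once, and then on $k=\dim_FV$. If $m=1$ or $k=0$, then $U=W$. Otherwise, if $k=1$, one move of type 1 suffices. So let $m,k\ge2$.

Homometric subspaces have the same $F$-span. If that span is not $V$, we apply induction on $k$. By Lemma 2, the conclusion for $(U^\perp,W^\perp)$ implies the conclusion for $(U,W)$. So we may also assume that the annihilators span $V^\vee$.

Suppose that $(U,W)$ is not primitive. If both spaces are linear over $L\supsetneq\mathbb F_q$, apply induction to $F/L$ and use Lemma 2(3). If the pair descends to $L\subsetneq F$, apply induction to $L/\mathbb F_q$ in the space $LU$; all the resulting moves are over subfields of $L$. The same argument applies to $(U^\perp,W^\perp)$.

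We may therefore assume that both pairs are primitive. Corollary 9 gives
$$n\ge(k-1)m\quad\text{and}\quad km-n\ge(k-1)m.$$
Hence $k=2$ and $n=m$.

If $(U^\dagger,W)$ is primitive, Proposition 10 finishes the proof. Otherwise $(U^\dagger,W)$ descends to a proper subfield, because $U^\dagger$ and $U$ are linear over the same fields. We then start with the type 2 move $U\to U^\dagger$ over $F$, and continue by induction over that subfield. The fields strictly decrease, and all moves but possibly the last have type 2. ∎

**Proof of Theorem B.** We first show that a move $U\to W$ over $L=\mathbb F_{q^2}$ is multiplication by a scalar. It suffices to show that $\bar W=\xi\bar U$ for some $\xi\in L^*$.

This is clear in type 1. In type 3 we have $\alpha=\alpha'$. In type 2, if $\bar U$ is an $L$-line, then $\bar W=\bar U$. Otherwise $\bar U$ is the $\mathbb F_q$-span of an $L$-basis $u,v$ of $\bar V$. Then $\bar W=\xi\bar U$ for any $\xi\ne0$ with $\operatorname{Tr}(\xi\,\omega(u,v))=0$.

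Together with Theorem A and Lemma 1, this settles $m\le2$.

Any other move is over a field $L$ of degree at least $\mu$. If $U$ spans $F^k$, then $\dim_LS'\ge k$. In all three types,
$$\dim_{\mathbb F_q}U\ge[L:\mathbb F_q]\,(\dim_LS'-1)\ge\mu(k-1).$$
Moves preserve dimension and span, so part 1 follows from Theorem A and Lemma 1.

For part 2, put $L=\mathbb F_{q^\mu}$ and
$$U=\{(x,x^q,y):x\in L,\ y\in L^{k-2}\},\qquad W=\{(x,x^{q^{\mu-1}},y):x\in L,\ y\in L^{k-2}\}.$$
These spaces span $F^k$, have dimension $\mu(k-1)$, and differ by a move of type 3.

If $W=\lambda U$, then $\lambda\in L$ and $\lambda x^q=(\lambda x)^{q^{\mu-1}}$ for all $x\in L$. Taking $x=1$ and cancelling gives $x^q=x^{q^{\mu-1}}$ on $L$. This is false because $\mu\ge3$. So Lemma 1 gives a nonstandard isometry of length $\mu(k-1)$. Appending zero columns gives every greater length. ∎

**Proof of Theorem C.** The hypothesis says that $\dim U=n$ and that $U$ meets every $F$-line in $\mathbb F_q$-dimension at most $1$. So $U$ contains no nonzero subspace over a field $L\supsetneq\mathbb F_q$. Any move from $U$ therefore has $S=0$, and hence $k\le\dim_LS'\le2$. If $k=2$, the move has type 2 or 3, so $n=[L:\mathbb F_q]$ divides $m$. Under either hypothesis of the theorem, no move from $U$ exists. Apply Theorem A and Lemma 1. ∎
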